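\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\let\phi=\varphi

\title[Stationary density along all paths in the quarter plane]{Asymptotics of the stationary density along all paths\\ for reflected Brownian motion and reflected L\'evy processes in the quarter plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the stationary density of a L\'evy process in $\R_+^2$ with oblique reflection on the axes. The process has a non-singular Gaussian part and arbitrary jumps subject to Cram\'er's condition; reflected Brownian motion is the case without jumps. For all stable drifts and reflection matrices we find an asymptotic equivalent of the density along every path to infinity, and we prove that its constants are positive. This includes the directions of the axes and the directions in which the saddle-point meets a pole, both left open by Franceschi and Kourkova in the Brownian case. A Wiener--Hopf factorization takes the place of the Riemann surface used in their work.
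\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Context}

For stationary reflected Brownian motion in the quarter plane, Dai and Miyazawa found the exact tail asymptotics of the one-dimensional marginals \cite{DM1} and of the boundary measures \cite{DM2}. Franceschi and Kourkova \cite[Theorem 4]{FK} then treated the density $\pi(r\cos\alpha,r\sin\alpha)$ as $r\to\infty$ and $\alpha\to\alpha_0$, by adapting the analytic method of Malyshev \cite{Ma}. Their theorem is proved for drifts with two negative coordinates. It leaves out the angles $\alpha_0=0$ and $\alpha_0=\pi/2$, as well as the angles at which the saddle-point meets the dominant pole; both are stated there as open problems. The constant in front of the saddle-point term is not shown to be non-zero.

Since then, integral formulas for the Laplace transforms have been obtained in \cite{FR}, and closed forms for special parameters in \cite{BEFHR}. The work closest to the two open problems is that of Franceschi, Kourkova and Petit \cite{FKP}. They treat the special directions for the Green functions of a \emph{transient} reflected Brownian motion whose drift points into the cone, and they find an error-function transition where the saddle-point meets a pole. In the stationary case the term generated by one axis can also dominate along the other axis, and this creates further regimes.

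All these articles rely on the kernel being a quadratic polynomial, and large jumps are singled out in \cite{FK} as an obstacle to the method. Markov chains with large jumps have been studied by other means. We refer to Borovkov and Mogulskii \cite{BM} for large deviations, to Kobayashi and Miyazawa \cite{KM} for tail asymptotics under unbounded upward jumps, and to Ignatiouk-Robert \cite{IR} for lattice Green functions outside certain singular directions.

In this article we solve both open problems of \cite{FK}, for every stable drift, and prove that all leading constants are positive. We do so for reflected L\'evy processes, whose jumps may be unbounded in every direction and of infinite variation. To our knowledge the results are new already for Brownian motion.

\subsection{Reflected L\'evy processes in the quarter plane}

Let $X$ be a L\'evy process in $\R^2$ with Gaussian covariance matrix $\Sigma=(\sigma_{ij})$ and L\'evy measure $\Lambda$. Put $\kappa(\theta)=\log\E e^{\theta\cdot X(1)}$ and $D=\{\theta\in\R^2:\kappa(\theta)\le0\}$. Let $\cN$ be the interior of $\{\kappa<\infty\}$. We assume non-degeneracy and Cram\'er's condition:
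\begin{equation}\label{H1}
\det\Sigma>0,\qquad D\subset\cN .
\end{equation}
Then $\mu=\E X(1)$ exists and, for $\Re\theta\in\cN$,
\[
\kappa(\theta)=\mu\cdot\theta+\tfrac12\theta\cdot\Sigma\theta+\int(e^{\theta\cdot y}-1-\theta\cdot y)\,\Lambda(\dd y).
\]
The reflection matrix $R$ is normalized to have columns $R^1=(1,r_{21})$ and $R^2=(r_{12},1)$. We assume the stability conditions
\begin{equation}\label{H2}
\det R>0,\qquad \mu_1-r_{12}\mu_2<0,\qquad \mu_2-r_{21}\mu_1<0 .
\end{equation}

\begin{deff}
Let $X$ be a L\'evy process with respect to a filtration. An adapted c\`adl\`ag process $Z$ is a reflection of $X$ if
\[
Z(v)=Z(0)+X(v)+RL(v)\in\R_+^2\qquad(v\ge0),
\]
where $L(0)=0$, each $L^i$ is non-decreasing, and $\int 1_{\{Z^i(v)>0\}}\dd L^i(v)=0$. A probability measure $\Pi$ is stationary if some reflection of $X$ has law $\Pi$ at all times.
\end{deff}

When $\Lambda=0$, \eqref{H1} reduces to $\det\Sigma>0$, and \eqref{H2} is the necessary and sufficient condition for the existence of a stationary distribution, which is then unique \cite{HR,DM1}. With jumps, one exists for instance when $r_{12},r_{21}\le0$ \cite{KW}. From now on we assume \eqref{H1} and \eqref{H2}, and $\Pi$ is any stationary distribution. By Lemma~\ref{density} below it has a density $\pi$, continuous in the open quadrant.

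\subsection{Functional equation for the stationary distribution}

Let $\mathcal A$ be the generator of $X$, and set $\gamma=-\kappa$ and $\gamma_i(\theta)=R^i\cdot\theta$. We write $[a]_\pm=\max(\pm a,0)$. Let $n=([\mu_1]_-,[\mu_2]_-)$, and consider the convex cones
\[
K_1=\mathrm{cone}\big((0,1),-R^1,-n\big)\subset\{x_1\le0\},\qquad K_2=\mathrm{cone}\big((1,0),-R^2,-n\big)\subset\{x_2\le0\}.
\]

\begin{prop}\label{bar}
There are finite non-zero measures $\nu_i$ on $K_i$ such that
\begin{equation}\label{adj}
\int\mathcal Af\,\dd\Pi+\sum_{i=1,2}\int R^i\cdot\nabla f\,\dd\nu_i=0\qquad\text{for all }f\in C_b^2(\R^2).
\end{equation}
Let $\phi(\theta)=\int e^{\theta\cdot x}\Pi(\dd x)$ and $\phi_i(\theta)=\int e^{\theta\cdot x}\nu_i(\dd x)$. At every $\theta\in\cN$, with $0\cdot\infty=0$,
\begin{equation}\label{ineq}
[\gamma]_+\phi+[\gamma_1]_-\phi_1+[\gamma_2]_-\phi_2\le[\gamma]_-\phi+[\gamma_1]_+\phi_1+[\gamma_2]_+\phi_2 .
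\end{equation}
If $\Re\theta\in\cN$ and the three transforms are finite at $\Re\theta$, then
\begin{equation}\label{fe}
\gamma(\theta)\phi(\theta)=F(\theta):=\gamma_1(\theta)\phi_1(\theta)+\gamma_2(\theta)\phi_2(\theta).
\end{equation}
\end{prop}

For Brownian motion the $\nu_i$ are the usual boundary measures, and \eqref{fe} is the equation of \cite{DM1}. When $X$ can jump out of the quadrant, each $\phi_i$ depends on both coordinates.

\subsection{Results}

We keep the geometric notation of \cite{FK}. The set $D$ is compact and strictly convex. Its boundary $\cE$ is an analytic curve through the origin, an ellipse when $\Lambda=0$. For $\alpha\in[0,\pi/2]$ let
\[
e_\alpha=(\cos\alpha,\sin\alpha),\qquad \theta(\alpha)=\operatorname{argmax}_{\theta\in D}\theta\cdot e_\alpha,\qquad s_1^+=\theta(0),\qquad s_2^+=\theta(\pi/2).
\]
Let $\zeta$ (resp.\ $\eta$) exchange the points of $\cE$ with the same first (resp.\ second) coordinate. By \eqref{H2}, the lines $\gamma_1=0$ and $\gamma_2=0$ meet $\cE\setminus\{0\}$ at points $\theta^*$ and $\theta^{**}$ with $\theta^*_2>0$ and $\theta^{**}_1>0$. Put
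\[
p=\zeta\theta^{**},\qquad q=\eta\theta^* .
\]
We call $p$ \emph{active} at $\alpha$ if $\partial_2\kappa(\theta^{**})<0$ and $p_1\le\theta_1(\alpha)$. We call $q$ active at $\alpha$ if $\partial_1\kappa(\theta^*)<0$ and $q_2\le\theta_2(\alpha)$. For $x=re_\alpha$ set
\[
w_1=\operatorname{sgn}(\theta_1(\alpha)-p_1)\sqrt{2(\theta(\alpha)-p)\cdot x},\qquad
w_2=\operatorname{sgn}(\theta_2(\alpha)-q_2)\sqrt{2(\theta(\alpha)-q)\cdot x}.
\]
The standard normal distribution function is denoted by $\Phi$, and $f\sim g$ means $f/g\to1$.

\begin{thm}\label{interior}
There are constants $c_1,c_2>0$ such that the following holds for every $\alpha_0\in\,]0,\pi/2[$. Put
\[
S(x)=1_{\{p\text{ active at }\alpha_0\}}\,c_1\Phi(w_1)e^{-p\cdot x}+1_{\{q\text{ active at }\alpha_0\}}\,c_2\Phi(w_2)e^{-q\cdot x},
\]
and let $x=re_\alpha$, with $r\to\infty$ and $\alpha\to\alpha_0$ at arbitrary rates.
\begin{itemize}
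\item[(1)] If neither point is active at $\alpha_0$, then $\pi(x)\sim c(\alpha_0)\,r^{-1/2}e^{-\theta(\alpha)\cdot x}$, where
\begin{equation}\label{calpha}
c(\alpha_0)=\frac{F}{\sqrt{2\pi\,|\nabla\kappa|\;e_{\alpha_0}^\perp\cdot\nabla^2\kappa\,e_{\alpha_0}^\perp}}\bigg|_{\theta(\alpha_0)}>0 .
\end{equation}
\item[(2)] If at least one point is active at $\alpha_0$, then $\pi(x)\sim S(x)$.
\end{itemize}
Moreover, the following estimates are uniform for $\alpha$ near $\alpha_0$. If some active point differs from $\theta(\alpha_0)$, then $\pi(x)=S(x)(1+O(e^{-\eps r}))$ for some $\eps>0$. Otherwise there are analytic functions $c^l$ such that, for every $k$,
\begin{equation}\label{full}
\pi(x)=S(x)+r^{-1/2}e^{-\theta(\alpha)\cdot x}\Big(\sum_{l<k}c^l(\alpha)r^{-l}+O(r^{-k})\Big).
\end{equation}
\end{thm}

For $\Lambda=0$ and $\mu_1,\mu_2<0$ this gives the four asymptotic formulas of \cite[Theorem 4]{FK}. The cases left open there are those in which every active point equals $\theta(\alpha_0)$.

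We turn to $\alpha_0=0$. Let $\Theta^-(s)\le\Theta^+(s)$ be the ordinates of the points of $\cE$ with abscissa $s$. Follow the lower branch $(s,\Theta^-(s))$, for increasing $s>0$, until it first meets one of the three points
\[
\theta^{**},\qquad q,\qquad s_1^+ .
\]
Call the point reached $u$, and write
\[
u=(\tau_1,t^-),\qquad \zeta u=(\tau_1,t^+),\qquad \rho=-\gamma_2(u),\qquad \lambda=\sqrt{\partial_1\kappa(s_1^+)/\partial_2^2\kappa(s_1^+)} .
\]
We shall see that $\rho\ge0$; it vanishes exactly when $u=\theta^{**}$. There are seven cases, according to which of the three points coincide with $u$.

\begin{thm}\label{axis}
There are $\beta,\beta'>0$ and a continuous function $U>0$ on $[0,\infty[$, with $U(0)=1$ and a limit $U(\infty)\in\,]0,\infty[$, such that the following holds. Put
\begin{equation}\label{h}
h(y)=U(y)+\rho\int_0^ye^{(t^+-t^-)(y-y')}U(y')\,\dd y',
\end{equation}
and let $x=re_\alpha$ with $x_1\to\infty$ and $0<x_2=o(x_1)$.
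\begin{itemize}
\item[(1)] If $u\ne s_1^+$, then
\[
\pi(x)\sim\begin{cases}
\beta\,h(x_2)\,e^{-\zeta u\cdot x}&\text{if exactly one of $\theta^{**},q$ equals $u$},\\
\beta\,x_1h(x_2)\,e^{-\zeta u\cdot x}+\beta'e^{-u\cdot x}&\text{if }u=\theta^{**}=q .
\end{cases}
\]
\item[(2)] If $u=s_1^+$, then
\[
\pi(x)\sim\beta\,h(x_2)\times\begin{cases}
(2\pi)^{-1/2}x_1^{-3/2}\,e^{-\theta(\alpha)\cdot x}&\text{if }u\ne\theta^{**},\ u\ne q,\\
(2\pi x_1)^{-1/2}\,e^{-\theta(\alpha)\cdot x}&\text{if }u=\theta^{**}\ne q,\\
(\lambda x_2)^{-1}\big(\Phi(\lambda x_2/\sqrt{x_1})-\frac12\big)\,e^{-u\cdot x}&\text{if }u=q\ne\theta^{**},\\
\frac12\,e^{-u\cdot x}&\text{if }u=\theta^{**}=q .
\end{cases}
\]
\end{itemize}
If $\Lambda=0$, then $U\equiv1$.
\end{thm}

The function $U$ is the renewal density of a subordinator (Lemma~\ref{profile}), and $\beta$ is a Laurent coefficient of the function \eqref{B}. Exchanging the coordinates gives the case $\alpha_0=\pi/2$. Since $[0,\pi/2]$ is compact, the two theorems describe $\pi$ along every sequence tending to infinity in the open quadrant.

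\subsection{Sketch of the analytic approach. Organization of the paper}

In Section~\ref{s2} we prove the functional equation and find where the transforms converge. The use of an inequality such as \eqref{ineq}, alternately on the two axes, comes from \cite{DM1,KM}. The additional point is to account for the jumps at the corner so that $\nu_i$ is carried by $K_i$.

With jumps, the complex curve $\gamma=0$ has no usable global parametrization. In Section~\ref{s3} we factorize $\gamma$ in its second variable instead. This reduces the singularity at $\theta_1=\tau_1$ to that of one scalar function $B$.

In Section~\ref{s4} we write $\pi$, up to exponentially smaller terms, as an integral over a short contour. Away from the axes we follow the scheme of \cite{Ma,FK}. Near an axis the inversion integral need not converge absolutely, and we estimate it through bounds on the derivatives of the Wiener--Hopf factors. The positivity of the saddle-point constant comes from a probabilistic lower bound. The theorems are proved in Section~\ref{s5}.

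Every statement has a mirror version, obtained by exchanging the coordinates, which we use freely. Inequalities between vectors are coordinatewise. The constants $C$ and $\eps>0$ may change from line to line.

\section{The kernel and the domains of initial definition}\label{s2}

\subsection{Kernel $\gamma$}

The formula for $\kappa$ gives
\begin{equation}\label{re}
\Re\gamma(\theta+i\xi)\ge\gamma(\theta)+\tfrac12\xi\cdot\Sigma\xi\qquad(\theta\in\cN,\ \xi\in\R^2).
\end{equation}
Since $\det R>0$, there is a vector $a>0$ with $R^{\mathsf T}a>0$. By \eqref{H2}, $\ell:=-R^{-1}\mu>0$. Hence $a\cdot\mu<0$, and $\mu$ has a negative coordinate.

By strict convexity, $\theta\cdot\nabla\kappa(\theta)>0$ on $\cE\setminus\{0\}$. It follows that every $\theta(\alpha)$ belongs to $D^+:=D\,\setminus\,]-\infty,0]^2$, and that
\begin{equation}\label{right}
\partial_1\kappa(\theta)>0\quad\text{if $\theta$ is on the lower branch, $\theta_1>0$ and $\theta_2\ge0$.}
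\end{equation}
Likewise $\ell_1\gamma_1(\theta)+\ell_2\gamma_2(\theta)=-\mu\cdot\theta>0$ on $D\setminus\{0\}$. Let $\theta,\theta'\in D\setminus\{0\}$ satisfy $\gamma_2(\theta)\le0$ and $\gamma_1(\theta')\le0$. Then $\ell_1\gamma_1(\theta)>\ell_2|\gamma_2(\theta)|$ and $\ell_2\gamma_2(\theta')>\ell_1|\gamma_1(\theta')|$. So $\gamma_1(\theta)\gamma_2(\theta')>\gamma_2(\theta)\gamma_1(\theta')$, and division by $\det R$ gives
\begin{equation}\label{det}
\theta_1\theta'_2>\theta_2\theta'_1 .
\end{equation}

Let $(\tilde\Theta^-(t),t)$ be the left branch of $\cE$. Let $\tilde u$ be the mirror version of $u$, that is, the first of $\theta^*,p,s_2^+$ met along this branch for $t>0$. Put $\tau_2=\tilde u_2$.

\begin{lem}\label{geom}
For $0<s<\tau_1$ we have $\gamma_2(s,\Theta^-(s))<0$ and $\Theta^-(s)<\tau_2$. Moreover $t^-=\tau_2$ if and only if $u=q$. In that case $\tilde u=\theta^*\notin\{p,s_2^+\}$ and $\theta_1^*<\tau_1$.
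\end{lem}

\begin{proof}
The function $g(s)=\gamma_2(s,\Theta^-(s))$ is strictly convex and non-positive at $0$ and at $\theta_1^{**}$. It vanishes at $s>0$ only if $(s,\Theta^-(s))=\theta^{**}$. This gives the first claim.

Suppose that $u'=(s,\Theta^-(s))$, with $0<s\le\tau_1$, has ordinate $\tau_2$. By \eqref{det}, $\tilde u_1<s$. Hence $u'=\eta\tilde u\neq\tilde u$, and $\tilde u\ne s_2^+$. If $\tilde u=p$, the mirror of \eqref{right} puts $\theta^{**}$ on the lower branch, with abscissa $\tilde u_1<\tau_1$. This contradicts the definition of $u$. So $\tilde u=\theta^*$ and $u'=q$, whence $u'=u$. Since $\Theta^-(0)\le0<\tau_2$, continuity now gives $\Theta^-<\tau_2$ on $]0,\tau_1[$.

Conversely, if $u=q$, then \eqref{right} puts $\theta^*$ on the left branch. Thus $\tau_2\le\theta_2^*=t^-\le\tau_2$.
\end{proof}

\subsection{Proof of the functional equation}

\begin{proof}[Proof of Proposition \ref{bar}]
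A difference of two equidistributed variables has mean zero as soon as its negative part is integrable. Applied to $a\cdot Z(1)-a\cdot Z(0)=a\cdot X(1)+R^{\mathsf T}a\cdot L(1)$, this shows that $L(1)$ is integrable. Applied to each coordinate, it then gives $\E L(1)=\ell$.

We also have $R^{-1}n>0$. If $\mu\le0$, this vector is $\ell$. If $\mu_1>0$, then $\mu_2<0$ and $r_{12}<0$ by \eqref{H2}, and $R^{-1}n$ is a positive multiple of $(-r_{12},1)$. The case $\mu_2>0$ is symmetric.

Let $L^{i,c}$ be the continuous part of $L^i$. It\^o's formula gives
\[
0=\int\mathcal Af\,\dd\Pi+\sum_i\E\int_0^1R^i\cdot\nabla f(Z(v))\,\dd L^{i,c}(v)+\E\sum_{v\le1}\big(f(Z(v))-f(Z(v)-R\Delta L(v))\big).
\]
We write each term of the last sum as an integral of $\nabla f$ along a path. If only $L^i$ jumps, then $Z^i(v)=0$ and we take the straight segment, which lies in $K_i$ and has direction $R^i$. If both jump, then $Z(v)=0$. Write $\Delta L(v)=cR^{-1}n+d$, with $c$ maximal subject to $d\ge0$, so that $d$ has at most one non-zero coordinate $d_i$. Go first to $-cn$ in the direction $R^i$, inside $K_i$. Then go to $0$ in the direction $n$, inside $K_1\cap K_2$; this direction is a positive combination of $R^1$ and $R^2$.

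In all cases the term equals $\sum_i\int R^i\cdot\nabla f$ against positive measures on $K_i$ of mass $\Delta L^i(v)$. Summing and taking expectations yields \eqref{adj}, with $\nu_i(K_i)=\ell_i$.

Next take $f(x)=g_k(e^{\theta\cdot x})$ with $g_k(y)=y/(1+y/k)$. Since $g_k$ is concave, $\mathcal Af\le-\gamma(\theta)g_k'(e^{\theta\cdot x})e^{\theta\cdot x}$. Insert this in \eqref{adj}, and move each term to the side on which its coefficient is non-negative. As $g_k'\uparrow1$, monotone convergence gives \eqref{ineq}.

Finally take $f(x)=\chi(x/k)e^{\theta\cdot x}$ with a smooth cutoff $\chi$. Then $|\mathcal Af|+|\nabla f|\le Ce^{\Re\theta\cdot x}$, and dominated convergence gives \eqref{fe}.
\end{proof}

\subsection{Domains of initial definition of $\phi_1$ and $\phi_2$}

\begin{lem}\label{dom}
\begin{itemize}
\item[(i)] If $\theta\in D^+$ and $\theta_2<\tau_2$, then $\phi_1(\theta)<\infty$. If also $\theta_1<\tau_1$ and $\gamma(\theta)>0$, then $\phi(\theta)<\infty$.
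\item[(ii)] Let $\theta=u$, or let $\theta\in\cE\cap D^+$ satisfy $\theta_2\le\tau_2$ and $\partial_1\kappa(\theta)>0$. Then $\phi_1(\theta')<\infty$ for all $\theta'$ near $\theta$ with $\theta_2'<\tau_2$.
\item[(iii)] If $b<t^-$ is close to $t^-$, then $\phi_1$ is finite near $(\tau_1,b)$, and $\phi,\phi_2$ are finite at $(s,b)$ for $s<\tau_1$ close to $\tau_1$.
\end{itemize}
\end{lem}

\begin{proof}
First let $\theta\in D$ with $\theta_1>0\ge\theta_2$. Then $\gamma_1(\theta)>0$, because $\gamma_1(\theta)\le0<\gamma_2(\theta)$ would force $r_{12}r_{21}>1$. Also $\theta\cdot n>0$. This is clear if $\mu\le0$ or $\mu_2>0$, while $\mu_1>0$ would give $\mu\cdot\theta>0$. Hence, for $\theta'$ near $\theta$ with $\theta_2'\le0$, we have $\theta'\cdot y\le0$ on $K_1$, and $\phi_1(\theta')<\infty$.

Let $\tau_1'\in[0,\tau_1]$ be maximal such that $\phi_2(s,\Theta^-(s))<\infty$ for $0<s<\tau_1'$. Define $\tau_2'$ symmetrically. The function $\phi_1$ is non-increasing in $\theta_1$. So it is finite at every $\theta\in D^+$ with $\theta_2\le0$ or $\theta_2<\tau_2'$. By \eqref{ineq} and Lemma~\ref{geom},
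\[
\phi_2(s,\Theta^-(s))<\infty\quad\text{if $0<s<\tau_1$ and either $\Theta^-(s)\le0$ or $\Theta^-(s)<\tau_2'$.}
\]
One coordinate of $\mu$ is negative, say $\mu_1$. Then $\Theta^-(s)\le0$ for small $s>0$, so $\tau_1'>0$. Since $\tilde\Theta^-(0)\le0$, the mirror statement gives $\tau_2'>0$.

Suppose that $\tau_1'<\tau_1$. By maximality $\Theta^-(\tau_1')\ge\tau_2'$, so $\tau_2'<\tau_2$ by Lemma~\ref{geom}. In the same way $\tilde\Theta^-(\tau_2')\ge\tau_1'$. These two inequalities contradict \eqref{det}. Thus $\tau_1'=\tau_1$, and likewise $\tau_2'=\tau_2$.

With \eqref{ineq} this proves (i). In (ii), the points with $\theta'_2\le0$ were treated at the start. Points with $\theta_2'>0$ occur only if $\theta_2\ge0$. Then $\partial_1\kappa(\theta)>0$, by \eqref{right} when $\theta=u$, so these points lie to the right of the left branch, and monotonicity applies.

In (iii), the claim on $\phi_1$ follows from (ii). By (i), $\phi$ is finite just above $(s,\Theta^-(s))$, hence at $(s,b)$. As $\gamma_2(s,b)<0$, \eqref{ineq} gives $\phi_2(s,b)<\infty$.
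\end{proof}

\section{Meromorphic continuation of $\phi_1$ and $\phi_2$}\label{s3}

We write $\theta=(s,t)$, $\tau=\tau_1$ and $t_0=t_0(s)=-r_{12}s$, so that $\gamma_2(s,t)=t-t_0$. The \emph{transform} of a measure or function on $\R$ is its integral against $e^{ty}$.

\subsection{Wiener--Hopf factorization}

For $b\le b'$, let $\cW[b,b']$ be the Banach algebra of functions $c+\int e^{ty}f(y)\dd y$ on the strip $b\le\Re t\le b'$, with norm $|c|+\int\max(e^{by},e^{b'y})|f(y)|\dd y$. We use the Wiener--L\'evy theorem in the following form; see \cite{GRS} and \cite[Ch.~III]{Ga}. If $m\in\cW[b,b']$ has no zero in the strip or at infinity, and has winding number zero along a vertical line, then $\log m\in\cW[b,b']$.

Let $\log m_+$ be the part of $\log m$ that comes from $y>0$, and put $m_-=m/m_+$. Then $m_+^{\pm1}$ are transforms of measures on $[0,\infty[$. They are bounded on $\Re t\le b'$ and equal $1$ at infinity. Similarly $m_-^{\pm1}$ are transforms of measures on $]-\infty,0]$, bounded on $\Re t\ge b$. If $m$ depends holomorphically on $s$ in a convex domain, so do $m_\pm$. If $m$ is positive on the real axis, so are $m_\pm$.

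Take $b$ as in Lemma~\ref{dom}(iii). Let $\Omega$ be a convex domain in a strip around $\Re s=\tau$, so narrow that this lemma applies and $\Re t_0>b$. Suppose that for $s\in\Omega$
\[
\gamma(s,t)=Q(s,t)\,m(s,t),
\]
where $Q$ is a quadratic polynomial in $t$, $m$ is as above, and both are holomorphic in $s$. The function $\phi_1/m_-$ is the transform of a measure. Write $\phi_1/m_-=\psi_++\psi_-$, according to the restrictions of this measure to $[0,\infty[$ and $]-\infty,0[$. Put
\begin{equation}\label{H}
H=\gamma_1\psi_++(\gamma_1\psi_-)(s,t_0),\qquad H_-=\gamma_1\psi_--(\gamma_1\psi_-)(s,t_0).
\end{equation}
These functions are holomorphic in $s$ on all of $\Omega$, and $H+H_-=\gamma_1\phi_1/m_-$.

\begin{lem}\label{wh}
There is a holomorphic function $B$ on $\Omega\cap\{\Re s<\tau\}$ such that
\begin{equation}\label{sol}
Qm_+\phi=H+B\gamma_2\quad(\Re t\le b),\qquad \phi_2=m_-\big(B-H_-/\gamma_2\big)\quad(\Re t\ge b).
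\end{equation}
\end{lem}

\begin{proof}
On $\Re t=b$, equation \eqref{fe} reads $Qm_+\phi-H=\gamma_2\phi_2/m_-+H_-$. The left side is holomorphic and $O(1+|t|^2)$ to the left of this line. The right side is holomorphic and $O(1+|t|)$ to the right of it, because $K_2\subset\{x_2\le0\}$. Both are continuous up to the line. By Liouville's theorem they form a polynomial of degree at most one. It vanishes at $t_0$, so it equals $B(s)\gamma_2$.
\end{proof}

\subsection{Poles and branch point}\label{local}

By \eqref{re}, we can choose $b<t^-\le t^+<b'$ so that the only zeros of $\gamma(\tau,\cdot)$ in the strip are $t^\pm$, a double zero if $u=s_1^+$. For $s$ in a small disc $\Delta$ centred at $\tau$, which we shrink when needed, there are again exactly two zeros $\Theta^\pm(s)$. Take $Q=(t-\Theta^-)(\Theta^+-t)$, whose coefficients are holomorphic in $\Delta$. Then $m=\gamma/Q$ is a second divided difference of $\kappa$:
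\[
m(s,t)=\iint_{v_1,v_2\ge0,\ v_1+v_2\le1}\partial_2^2\kappa\big(s,(1-v_1-v_2)t+v_1\Theta^-+v_2\Theta^+\big)\,\dd v_1\dd v_2 .
\]
Since $\partial_2^2\kappa(\theta)=\sigma_{22}+\int y_2^2e^{\theta\cdot y}\Lambda(\dd y)$, this is a holomorphic map $\Delta\to\cW[b,b']$. It equals $\sigma_{22}/2$ at infinity, has no zero, and is positive at real points. For $s=\tau$, $\Re t=t^+$ and $t\neq t^+$, both $\gamma$ and $Q$ have positive real part, so the winding number is zero. Thus Lemma~\ref{wh} applies with $\Omega=\Delta$. Outside Steps 1--3 of the proof of Proposition~\ref{loop}, the symbols $m_\pm,H,B$ refer to this choice.

By Lemma~\ref{dom}, for real $s<\tau$ the first identity in \eqref{sol} extends slightly beyond $t=\Theta^-(s)$. Evaluating it at that point gives
\begin{equation}\label{B}
B(s)=-\frac{H(s,\Theta^-(s))}{\gamma_2(s,\Theta^-(s))}.
\end{equation}
As local parameter we use $z=\tau-s$ if $u\ne s_1^+$, and $z=\sqrt{2(\tau-s)}$ if $u=s_1^+$. In the second case $\Theta^\pm(s)=t(\pm z)$, where $t(z)=t^++\lambda z+O(z^2)$ is analytic. Let $N=1_{\{u=\theta^{**}\}}+1_{\{u=q\}}$.

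\begin{lem}\label{poles}
As a function of $z$, $B$ is meromorphic at $0$. If $N\ge1$, then $B=\beta z^{-N}(1+O(z))$ with $\beta>0$. If $N=0$, then $u=s_1^+$ and $B=B_0-\beta z+O(z^2)$ with $\beta\in\R$.
\end{lem}

\begin{proof}
The denominator of \eqref{B} is the function $g$ from the proof of Lemma~\ref{geom}. It equals $-\rho+O(z)$. If $\rho=0$, it equals $-cz+O(z^2)$ with $c>0$: by convexity if $u\ne s_1^+$, and with $c=\lambda$ otherwise.

Let $u\ne q$. Then $t^-<\tau_2$, and $H$ is holomorphic near $u$ by Lemma~\ref{dom}(ii). If $u=\theta^{**}$, then $H_-(u)=0$, so $H(u)=(\gamma_1\phi_1/m_-)(u)>0$. This proves the lemma when $u\ne q$.

Let $u=q$. By Lemma~\ref{geom}, the mirror of the case just proved applies to $\tilde u=\theta^*$, and $u$ lies to the right of $\theta^*$. By the mirror of \eqref{sol}, $(\tau_2-t)\phi_1$ extends holomorphically near $u$ and is positive at $u$. Since $\gamma_1(u)>0$, the same holds for $(\tau_2-t)H=(\tau_2-t)(\gamma_1\phi_1/m_--H_-)$. Finally $\tau_2-\Theta^-(s)=c'z+O(z^2)$ with $c'>0$, by \eqref{right}. Inserting this in \eqref{B} completes the proof.
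\end{proof}

In particular $B$ extends holomorphically to $\Delta\setminus[\tau,\infty[$. The positivity of $\beta$ for $N=0$ is proved in Lemma~\ref{pos}.

\subsection{The boundary profile}

For $s\in\Delta$, let $W(s,\cdot)$ be the function on $[0,\infty[$ with transform $\gamma_2/(Qm_+)$ on $\Re t\le b$. Put
\begin{equation}\label{W0}
W_0(s,y)=\frac1{\Theta^+-\Theta^-}\Big[\frac{\gamma_2(s,t)\,e^{-ty}}{m_+(s,t)}\Big]_{t=\Theta^-}^{t=\Theta^+}.
\end{equation}

\begin{lem}\label{profile}
The functions $W$ and $W_0$ are holomorphic in $s\in\Delta$ and continuous in $y\geq0$, and $W-W_0=O(e^{-b'y})$. Moreover $W(\tau,y)=e^{-t^+y}h(y)$, with $U$ and $h$ as in Theorem~\ref{axis} and $U(\infty)=1/m_+(\zeta u)$.
\end{lem}

\begin{proof}
Let $\iota_s$ be the measure with transform $1/m_+$. It is $\delta_0$ plus a density, and $\int e^{b'y}|\iota_s|(\dd y)\le C$. By partial fractions, $W(s,y)=\int_{[0,y]}\omega_s(y-y')\iota_s(\dd y')$, where $\omega_s$ is \eqref{W0} with $m_+$ replaced by $1$. Extending the integral to $[0,\infty[$ gives $W_0$. Since $|\omega_s(-y)|\le Ce^{b'y}$ for $y\ge0$, the first claims follow.

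Define $U(y)=\int_{[0,y]}e^{t^+y'}\iota_\tau(\dd y')$. This function is continuous, with $U(0)=1$ and $U(\infty)=1/m_+(\zeta u)$. If $\Lambda=0$, then $m_+=1$ and $U\equiv1$. The transform of $e^{-t^+y}U(y)$ is $1/((t^+-t)m_+)$, and $\gamma_2(\tau,t)/(t-t^-)=1+\rho/(t^--t)$. This gives \eqref{h}.

It remains to show that $U>0$. Let $s<\tau$ and $\Theta^-(s)<c<\Theta^+(s)$. Then $\gamma(s,c+\cdot)$ is the exponent of a killed L\'evy process. Its classical factorization \cite[Ch.~VI]{Be} reads $\gamma(s,t)=\Psi(c-t)\hat\Psi(t-c)$ on $\Re t=c$, where $\Psi,\hat\Psi$ are Laplace exponents of killed subordinators. Hence
\[
\frac{\Psi(c-t)}{(\Theta^+-t)m_+}=\frac{(t-\Theta^-)m_-}{\hat\Psi(t-c)} .
\]
The left side is bounded on $\Re t\le c$, and the right side is $O(1+|t|)$ on $\Re t\ge c$. So both are equal to a positive constant. Let $s\uparrow\tau$ and $c\to t^+$. Then $v\mapsto v\,m_+(\tau,t^+-v)$ is a pointwise limit of Laplace exponents of subordinators, and so is one itself. Its drift is $1$ and its renewal density is $U$. A subordinator with positive drift has a continuous and strictly positive renewal density \cite[Theorem III.5]{Be}.
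\end{proof}

\section{Contribution of the saddle-point and of the poles}\label{s4}

\subsection{Stationary density as a sum of integrals}

Let $k_v$ be the density of $X(v)$, and put $G=\int_0^1k_v\,\dd v$.

\begin{lem}\label{density}
The measure $\Pi$ has a density $\pi=\pi_1+\pi_2$, continuous in the open quadrant, where
\begin{equation}\label{pi2}
\pi_2(x)=\frac1{(2\pi i)^2}\iint_{\Re\theta=\bar\theta}\frac{\gamma_2\phi_2\,e^{-\gamma}}{\gamma}(\theta)\,e^{-\theta\cdot x}\dd\theta-(R^2\cdot\nabla G)*\nu_2(x)
\end{equation}
for any $\bar\theta\in D^+$ with $\gamma(\bar\theta)>0$ and $\bar\theta_1<\tau_1$, and $\pi_1$ is the mirror expression. For $x_2\ge1$, the last term of \eqref{pi2} is $O(e^{-\theta\cdot x})$ for every $\theta\in\cN$ with $\phi_2(\theta)<\infty$. In particular $\pi_2(x)=O(e^{-\bar\theta\cdot x})$ there.
\end{lem}

\begin{proof}
Write $X$ as the sum of its Brownian part and an independent process $Y$. For $v\le1$ we have $\|\nabla k_v\|_1\le Cv^{-1/2}$. For $|y|\ge d>0$, Chebyshev's inequality gives
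\[
k_v(y)+\sqrt v\,|\nabla k_v(y)|\le Cv^{-1}\big(e^{-\eps d^2/v}+\P(|Y(v)|>d/2)\big)\le C_d .
\]
So $\nabla G$ is integrable, and it is bounded and continuous on $|y|\ge d$. The same estimate for the Esscher transform of $X$ with parameter $\theta\in\cN$ shows that $e^{\theta\cdot y}\nabla G(y)$ is bounded on $|y|\ge1$. This bounds the last term of \eqref{pi2}.

Apply \eqref{adj} to $f(x)=\int_0^1\E f_0(x+X(v))\dd v$, with $f_0\in C_c^\infty$. We get $\Pi=\Pi*k_1-\sum_i(R^i\cdot\nabla G)*\nu_i$. The $\nu_i$ do not charge the open quadrant, so $\pi$ exists and is continuous there. The function $\Pi*k_1$ has transform $\phi e^{-\gamma}=Fe^{-\gamma}/\gamma$. We invert it at an interior point of $D$ where all transforms converge; the integral converges by \eqref{re}. Cauchy's theorem and Lemma~\ref{dom}(i) allow us to move each of its two terms separately.
\end{proof}

Fix $\alpha_0\in\,]0,\pi/2[$. Put $s_0=\min(\theta_1(\alpha_0),\tau_1)$ and $\theta^0=(s_0,\Theta^+(s_0))$. Then $\theta^0\in D^+$ and $\partial_2\kappa(\theta^0)>0$, and $\theta^0$ is the unique maximizer of $\theta\cdot e_{\alpha_0}$ on $D\cap\{\theta_1\le\tau_1\}$.

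\begin{lem}\label{short}
Let $\delta>0$ be small, and let $\sigma<s_0$ be close enough to $s_0$, given $\delta$. Uniformly for $\alpha$ near $\alpha_0$,
\begin{equation}\label{single}
\pi_2(x)=\frac1{2\pi i}\int_{\sigma-i\delta}^{\sigma+i\delta}\frac{\gamma_2\phi_2}{\partial_2\kappa}(s,\Theta^+(s))\,e^{-sx_1-\Theta^+(s)x_2}\,\dd s+O(e^{-\theta^0\cdot x-\eps r}).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{re}, for small $\eps_1$ and then small $\delta$, the function $\gamma(s,\cdot)$ has the single zero $\Theta^+(s)$ in the strip $|\Re t-\theta_2^0|\le\eps_1$ whenever $|s-s_0|\le2\delta$, and this zero stays away from the edges. Choose $\eps_2\ll\delta^2$, and then $s_0-\sigma\ll\eps_2$. Use \eqref{pi2} with $\bar\theta=(\sigma,\theta^0_2-\eps_1)$, and recall that $\phi_2$ is non-increasing in $\theta_2$.

For $|\Im s|\le\delta$, move the line of integration in $t$ to $\Re t=\theta_2^0+\eps_1$. The residue is the integrand of \eqref{single}. For $|\Im s|>\delta$, move it to $\Re t=\theta_2^0+\eps_2$; by \eqref{re}, $\Re\gamma$ stays bounded below by a positive constant. The remaining integrals and the last term of \eqref{pi2} are $O(e^{-\sigma x_1-(\theta_2^0+\eps_2)x_2})$. As $x_2/x_1$ is bounded below, this is $O(e^{-\theta^0\cdot x-\eps r})$.
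\end{proof}

\subsection{Shifting the integration contour near an axis}

\begin{prop}\label{loop}
There are $0<\eps\ll\delta$ such that, for $x_1\ge1$ and $x_2>0$,
\begin{equation}\label{loopeq}
\pi(x)=\frac1{2\pi i}\int_\Gamma B(s)W(s,x_2)e^{-sx_1}\dd s+O\big(e^{-(\tau+\eps)x_1+Cx_2}\big),
\end{equation}
where $\Gamma\subset\Delta$ is the polygonal path through $\tau+\eps-i\delta$, $\tau-\eps-i\delta$, $\tau-\eps+i\delta$, $\tau+\eps+i\delta$.
\end{prop}

\begin{proof}
Let $P(s,x_2)=\int e^{sx_1}\pi(x_1,x_2)\dd x_1$ for $\Re s<\tau$. Identities in $x_2$ are understood after integration against a test function on $]0,\infty[$. This suffices, since $\pi$ and the integral in \eqref{loopeq} are continuous. By \eqref{sol},
\begin{equation}\label{PVW}
P=V+BW\quad\text{on }\Delta\cap\{\Re s<\tau\},
\end{equation}
where $V$, with transform $H/(Qm_+)$, is holomorphic in $\Delta$ and $O(e^{-bx_2})$. Let $\delta$ be half the radius of $\Delta$. We write $\xi=\Im s$.

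\smallskip
\emph{Step 1: a second factorization.} By \eqref{re}, we can choose $b_1<t^-$ close to $t^-$, and then $\eps\ll\delta$, so that $\Re\gamma(s,t)>0$ for $\Re t=b_1$ and $s\in\Omega=\{|\Re s-\tau|<2\eps,\ \xi>\delta/2\}$. Put $\theta'=(s-\tau,t-b_1)$ and
\[
Q=-\theta'\cdot\Sigma\theta'/\sigma_{22}=(t-a^-(s))(a^+(s)-t).
\]
The functions $a^\pm-b_1$ are linear in $s-\tau$, with non-real conjugate slopes. We label them so that $\pm\Re(a^\pm-b_1)\ge\xi/C$ on $\Omega$.

For the transform of a measure, let $\|\cdot\|$ be the total variation of that measure with weight $e^{b_1y}$. Note that $\partial_t$ multiplies the measure by $y$. The functions $1/(t-a^\pm)$ are transforms of one-sided exponentials and have norm $O(1/\xi)$. Hence, if $M$ is a monomial of degree $d\le2$ in $\theta'$ and $\partial^j$ is any derivative of order $j$ in $(s,t)$,
\[
\|M\,\partial^j(1/Q)\|=O(\xi^{d-2-j}).
\]
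For $j\le2$, Taylor's formula at $(\tau,b_1)$ writes $\partial^j\kappa$ as a polynomial of degree $2-j$ in $\theta'$. Its coefficients are constants or averages of second derivatives of $\kappa$. They have bounded norm, because $\int|y|^2e^{\theta\cdot y}\Lambda(\dd y)$ is locally bounded in $\cN$. By Leibniz's rule, $m=\gamma/Q$ belongs to $\cW[b_1,b_1]$ and satisfies $\|\partial^jm\|=O(\xi^{-j})$ for $j\le2$.

At infinity $m$ equals $\sigma_{22}/2$. On the line $\Re t=b_1$, the function $\gamma$ and both factors of $Q$ have positive real part, and the arguments of $\gamma$ and $Q$ tend to $0$ at both ends. So $m$ has winding number zero, and Lemma~\ref{wh} applies. Evaluating \eqref{sol} at $t=a^-$, we find
\begin{equation}\label{high}
\phi=\frac{H+B\gamma_2}{Qm_+},\qquad B=-\frac{H(s,a^-)}{a^--t_0},\qquad|a^--t_0|\ge\xi/C .
\end{equation}
This continues $P$ holomorphically to $\Omega$. On the convex set $\Omega\cap\Delta$ the continuation agrees with \eqref{PVW}. The lower half-plane is treated by conjugation.

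\smallskip
\emph{Step 2: bounds on the factors.} We claim that $\|m-\sigma_{22}/2\|\to0$ as $\xi\to\infty$. The Gaussian part and the drift contribute $\sigma_{22}/2+O(1/\xi)$ to $m$. The jumps with $|y|\le d$ contribute $O(\int_{|y|\le d}|y|^2\Lambda(\dd y))$. The other jumps add to $\kappa$ a polynomial of degree one with coefficients of bounded norm, so they contribute $O_d(1/\xi)$. The claim follows by taking $d$ small.

For large $\xi$, $\log m$ is therefore given by a convergent power series, and it obeys the same derivative bounds as $m$. These bounds survive restriction to a half-line and exponentiation. Thus
\begin{equation}\label{symb}
\|\partial^j(1/m_\pm)\|=O(\xi^{-j}),\qquad j\le2 .
\end{equation}

\emph{Step 3: bounds on $P$.} For $y\in K_1$ put $y'=y_1-r_{12}\min(y_2,0)$. Then $y'\le0$. This is clear if $r_{12}\le0$ or $y_2\geq0$. If $r_{12}>0$, it holds because $y_1-r_{12}y_2\le0$ at $(0,1)$, $-R^1$ and $-R^2$, hence on $K_1$. We claim that for large $\xi$ and $j\le2$,
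\begin{equation}\label{ky}
P(s,x_2)=\int e^{sy'}P_y(s,x_2)\,\nu_1(\dd y),\qquad|e^{sy'}\partial_s^jP_y|\le C\xi^{-j}e^{y_1\Re s+b_1y_2-b_1x_2}.
\end{equation}
Given $m_\pm$, formulas \eqref{H} and \eqref{high} are linear in $\nu_1$. So we may take $\phi_1=e^{sy_1+ty_2}$. Say that a function of $s$ has \emph{order} $k$ if its $j$-th derivative is $O(\xi^{k-j})$ for $j\le2$, uniformly in $y$. Let $\iota^-_s$ be the measure with transform $1/m_-$.

If $y_2<0$, then $\psi_+=0$ and $\psi_-(s,t_0)=e^{sy'}/m_-(s,t_0)$. The function $1/m_-(s,t_0(s))$ has order $0$ by \eqref{symb}. Also $|e^{sy'}|\le e^{y_1\Re s+b_1y_2}$, because $\Re t_0>b_1$.

If $y_2\ge0$, divide by $e^{sy_1+b_1y_2}$. Then $\psi_+$ has order $0$ in norm. So does $\psi_+(s,a^-(s))$, since $v^j|e^{(a^--b_1)v}|=O(\xi^{-j})$ for $v\ge0$. So does
\[
\psi_-(s,t_0(s))=e^{-b_1y_2}\int_{v<-y_2}e^{t_0(s)(v+y_2)}\iota_s^-(\dd v),
\]
since differentiating the exponential brings a factor $|v+y_2|\le|v|$, which \eqref{symb} controls.

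In both cases, once the exponential factor is removed, $(\gamma_1\psi_-)(s,t_0)$ has order $1$ and $B$ has order $0$. The functions with transforms $\gamma_i/Q$ and $1/Q$ are sums of one-sided exponentials. They have order $0$ and $-1$ respectively, in the supremum norm with weight $e^{b_1x_2}$. Convolving these functions with the measures in \eqref{high} gives \eqref{ky}.

\smallskip
\emph{Step 4: inversion.} As $v\downarrow0$, the Gaussian regularization
\[
\frac1{2\pi i}\int_{\Re s=\tau-\eps}e^{vs^2}P(s,x_2)e^{-sx_1}\dd s
\]
tends to $\pi(x)$. Deform the line into $\Gamma$ and the two rays $\Re s=\tau+\eps$, $|\xi|\ge\delta$. The factor $e^{vs^2}$ has order $0$, uniformly in $v\le1$. On the unbounded parts of the rays, insert \eqref{ky} and integrate twice by parts, using $x_1-y'\ge1$. Since $\phi_1(\tau+\eps,b_1)<\infty$, the rays contribute $O(e^{-(\tau+\eps)x_1-b_1x_2})$, uniformly in $v$. On $\Gamma$, let $v\to0$ and use \eqref{PVW}. The integral of $V$ can be moved to $\Re s=\tau+\eps$, which proves \eqref{loopeq}.
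\end{proof}

\subsection{Saddle-point}

The next lemma is classical; see \cite{vdW,Bl}, and \cite{FKP} for its use in the transient case.

\begin{lem}\label{saddle}
Let $f(z,\alpha)$ be analytic near $(0,\alpha_0)$ and real at real points, with $\partial_zf=0$ and $\partial_z^2f<0$ at $(0,\alpha_0)$. Let $z(\alpha)$ be its critical point, $f^*(\alpha)$ its critical value, and $w=\operatorname{sgn}(z(\alpha))\sqrt{2r(f^*(\alpha)-f(0,\alpha))}$. Let $A$ have at most a simple pole at $0$, with residue $A_{-1}$. If $\delta$ is small and $0<\sigma\ll\delta$, then, uniformly for $\alpha$ near $\alpha_0$,
\[
\frac1{2\pi i}\int_{\pm\sigma-i\delta}^{\pm\sigma+i\delta}Ae^{-rf}\dd z=\pm A_{-1}\Phi(\mp w)e^{-rf(0,\alpha)}+\frac{e^{-rf^*(\alpha)}}{\sqrt r}\Big(\sum_{l<k}\frac{A_l(\alpha)}{r^l}+O(r^{-k})\Big).
\]
The $A_l$ are analytic. If $A_{-1}=0$, then $A_0=A/\sqrt{2\pi|\partial_z^2f|}$ at $z(\alpha)$.
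\end{lem}

\begin{proof}
The Morse lemma with parameters gives an analytic coordinate $y$, vanishing at $z=0$ and increasing on the real axis, in which $f=f^*-(y-y_\alpha)^2/2$. Then $w=y_\alpha\sqrt r$, and $A\,\dd z=(A_{-1}/y+\tilde A(y,\alpha))\dd y$ with $\tilde A$ analytic. At the ends of the path $\Re f\ge f^*+\eps$. In the polar term the path may therefore be replaced by a full vertical line, and the resulting Gaussian integral is the first term. The other term is expanded by Laplace's method on $\Re y=y_\alpha$.
\end{proof}

\subsection{Positivity of the saddle-point contribution}

\begin{lem}\label{pos}
If $\alpha\in\,]0,\pi/2[$ and $\theta(\alpha)<(\tau_1,\tau_2)$, then $F(\theta(\alpha))>0$. If $N=0$, then $\beta>0$.
\end{lem}

\begin{proof}
Let $\theta=\theta(\alpha)$, and let $\P^\theta$ be the Esscher transform with parameter $\theta$. Let $T_x$ be the exit time of $x+X$ from the open quadrant, and $P^0_v$ the killed semigroup. Since $R$ has positive principal minors, no jump of $L$ can move a point of the open quadrant. So $Z=Z(0)+X$ before $T_{Z(0)}$.

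Thus $\Pi'=\Pi-\Pi P^0_1$ is a positive measure on the open quadrant. It is non-zero, since killing has positive probability, and $\Pi\ge\sum_{j\ge0}\Pi'P_j^0$. Consequently
\[
\phi(\theta_1-\eps,\theta_2)\ge\int\Pi'(\dd x)\,e^{\theta\cdot x}\,\E^\theta\Big[\sum_{j\ge0}e^{-\eps(x_1+X^1(j))};\,T_x=\infty\Big].
\]
Under $\P^\theta$ we have $X(j)/j\to\nabla\kappa(\theta)>0$. Multiply by $\gamma(\theta_1-\eps,\theta_2)\sim\eps\,\partial_1\kappa(\theta)$ and let $\eps\to0$. Since $F$ is continuous at $\theta$ by Lemma~\ref{dom}(ii), Fatou's lemma gives $F(\theta)\ge\int e^{\theta\cdot x}\P^\theta(T_x=\infty)\Pi'(\dd x)$.

The integrand is invariant under $P_v^0$. For every ball $O$ in the open quadrant, $\Pi'P^0_v(O)>0$ for some $v$: during a short time, with positive probability, $Y$ stays near $0$ while the Brownian part follows a given segment. Hence
\begin{equation}\label{lower}
F(\theta)\ge c_O\inf_{x\in O}\P^\theta(T_x=\infty),
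\end{equation}
with $c_O>0$ independent of $\theta$. The infimum is positive if $O$ is far from both axes. This proves the first claim.

Now let $N=0$. Then $u=s_1^+$ and $t^-<\tau_2$, so \eqref{lower} applies to $\theta=(\tau-z^2/2,t(z))$ for small $z>0$. Put $d=t(z)-t(-z)\sim2\lambda z$ and $\theta''=\theta(\pi/4)$. Let
\[
M(x)=e^{-dx_2}+Cd\,e^{(\theta''-\theta)\cdot x}.
\]
Since $\zeta\theta$ and $\theta''$ lie on $\cE$, the process $M(x+X)$ is a positive $\P^\theta$-martingale. We have $\theta_1''-\theta_1\le-\eps$ and $\theta_2''-\theta_2\ge\eps$. So, for $C=1/\eps$, $M\ge1$ outside the open quadrant, and therefore $\P^\theta(T_x=\infty)\ge1-M(x)$. This is at least $d/2$ on a fixed small ball around $(K,2)$, for $K$ large. By \eqref{lower}, $F(\theta)\ge\eps z$.

On the other hand, regard $B$ as a function of $z$. Then \eqref{sol} and \eqref{B} give
\[
F(\theta)=m_-(\theta)\big(H(\theta)+B(z)\gamma_2(\theta)\big)=m_-(\theta)\gamma_2(\theta)\big(B(z)-B(-z)\big)=2m_-(u)\rho\beta z+O(z^2).
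\]
Hence $\beta>0$.
\end{proof}

\section{Asymptotics of the density}\label{s5}

\subsection{Angles $\alpha_0\in\,]0,\pi/2[$}

\begin{proof}[Proof of Theorem \ref{interior}]
We evaluate \eqref{single}, whose phase is $f(s,\alpha)=s\cos\alpha+\Theta^+(s)\sin\alpha$. It is strictly concave on the real axis, with critical point $\theta_1(\alpha)$. Differentiating $\kappa(s,\Theta^+(s))=0$ gives, at $\theta(\alpha)$,
\begin{equation}\label{curv}
\partial_2\kappa=|\nabla\kappa|\sin\alpha,\qquad|\partial_s^2f|=\frac{e_\alpha^\perp\cdot\nabla^2\kappa\,e_\alpha^\perp}{|\nabla\kappa|\sin^2\alpha}.
\end{equation}

Assume first that $u\ne q$. Then $p$ is active at $\alpha_0$ if and only if $\tau_1\le\theta_1(\alpha_0)$, and in that case $u=\theta^{**}\ne s_1^+$. By \eqref{sol} and Lemma~\ref{poles}, the amplitude in \eqref{single} then has a simple pole at $\tau_1$. Its residue is $-c_1$, where
\[
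c_1=\beta\,\gamma_2(p)m_-(p)/\partial_2\kappa(p)=\beta\,U(\infty)>0 .
\]
There are three possibilities.
\begin{itemize}
\item[(a)] If $\theta_1(\alpha_0)<\tau_1$, the amplitude is analytic at $s_0$, by the mirror of Lemma~\ref{dom}(ii). Lemma~\ref{saddle} gives for $\pi_2$ a series as in \eqref{full}. By \eqref{curv}, its first coefficient is \eqref{calpha} with $\gamma_2\phi_2$ in place of $F$.
\item[(b)] If $\theta_1(\alpha_0)=\tau_1$, then $p=\theta(\alpha_0)$. Lemma~\ref{saddle} gives $c_1\Phi(w_1)e^{-p\cdot x}$ plus such a series.
\item[(c)] If $\theta_1(\alpha_0)>\tau_1$, then $\theta^0=p$ and $\partial_sf(\tau_1,\alpha_0)>0$. Move the segment slightly to the right of $\tau_1$. As $\Re f(s,\alpha)\ge f(\Re s,\alpha)+\eps(\Im s)^2$, we have $\Re f\ge p\cdot e_\alpha+\eps$ on the new path. So $\pi_2=c_1e^{-p\cdot x}(1+O(e^{-\eps r}))$. Here $\Phi(w_1)=1+O(e^{-\eps r})$ and $\theta(\alpha)\cdot x\ge p\cdot x+\eps r$.
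\end{itemize}
If also $\tilde u\ne p$, the mirror statements hold for $\pi_1$. Adding them gives the uniform estimates of the theorem, and with Lemma~\ref{pos} it gives (1). Statement (2) is clear in case (c) and in its mirror. In case (b),
\[
\Phi(w_1)e^{-p\cdot x}=\Phi(w_1)e^{w_1^2/2}e^{-\theta(\alpha)\cdot x}\ge\frac{\eps\,e^{-\theta(\alpha)\cdot x}}{1+|w_1|},
\]
and $|w_1|=O(\sqrt r\,|\alpha-\alpha_0|)=o(\sqrt r)$. So the series in \eqref{full} is $o(S(x))$, and (2) holds again.

There remains the case $u=q$, the case $\tilde u=p$ being its mirror. By Lemma~\ref{geom}, $\tilde u=\theta^*\notin\{p,s_2^+\}$. By convexity $\Theta^-$ increases beyond $\tau_1$, so $\tau_2\le\theta_2(0)<\theta_2(\alpha_0)$. Thus $q$ is active and differs from $\theta(\alpha_0)$. The mirror of (c) gives $\pi_1=c_2e^{-q\cdot x}(1+O(e^{-\eps r}))$.

Since $\partial_2\kappa(q)\le0$, we have $q\ne\theta^0$, and hence $q\cdot e_{\alpha_0}<\theta^0\cdot e_{\alpha_0}$. Lemma~\ref{density}, with $\bar\theta$ close to $\theta^0$, shows that $\pi_2$ is exponentially smaller than $\pi_1$. If $p$ is active, then $\theta^{**}$ is on the lower branch at or beyond $q$, so $p_1\ge q_1$ and $p_2>q_2$. The first term of $S$ is then exponentially negligible, whatever the value of $c_1>0$.
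\end{proof}

\subsection{The angle $\alpha_0=0$}

\begin{proof}[Proof of Theorem \ref{axis}]
The constant $\beta$ is positive by Lemmas~\ref{poles} and~\ref{pos}. Since $\inf h>0$ and $x_2=o(x_1)$, all the claimed equivalents are of size $e^{-\tau x_1+o(x_1)}$. So the error in \eqref{loopeq} is negligible.

\smallskip
\emph{The case $u\ne s_1^+$.} Move $\Gamma$ across the pole to $\Re s=\tau+\eps$. Up to an error of the same kind, $\pi(x)$ is the coefficient of $1/z$ in $B\,W(\tau-z,x_2)e^{-(\tau-z)x_1}$. For $N=1$ this is $\beta W(\tau,x_2)e^{-\tau x_1}$, as claimed. For $N=2$ it is
\[
e^{-\tau x_1}\big((\beta x_1+O(1))W(\tau,x_2)-\beta\,\partial_sW(\tau,x_2)\big).
\]
Here $g(s)=\gamma_2(s,\Theta^-(s))$ satisfies $g(\tau)=0<g'(\tau)$. Lemma~\ref{profile} and Cauchy's estimate give
\[
\partial_sW(\tau,y)=-\frac{g'(\tau)\,e^{-t^-y}}{(t^+-t^-)m_+(u)}+O\big((1+y)e^{-t^+y}\big).
\]
As $1+x_2=o(x_1)$, the claim follows with $\beta'=\beta g'(\tau)/((t^+-t^-)m_+(u))>0$.

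\smallskip
\emph{The case $u=s_1^+$.} Substitute $s=\tau-z^2/2$, and regard $B$ as a function of $z$. The ends of the path satisfy $\Re z^2<0$. Up to a negligible error, $\pi(x)$ is therefore $I[W(\cdot,x_2)]$, where
\[
I[V]=\frac1{2\pi i}\int_{\sigma-i\delta'}^{\sigma+i\delta'}B(z)V(s)e^{-sx_1}z\,\dd z,\qquad0<\sigma\ll\delta'.
\]
For $V$ bounded and holomorphic in $\Delta$, rescaling $z$ by $x_1^{-1/2}$ gives
\begin{equation}\label{hankel}
I[V]=\beta\,E_N\,e^{-\tau x_1}\big(V(\tau)+O(x_1^{-1/2}\sup|V|)\big),
\end{equation}
with $E_0=(2\pi)^{-1/2}x_1^{-3/2}$, $E_1=(2\pi x_1)^{-1/2}$ and $E_2=\frac12$. For $N=0$ we first discard the even part of $B$, which is holomorphic in $s$ and contributes an exponentially small term.

By passing to subsequences, we may assume that $x_2$ is bounded or tends to infinity. Note that $\theta(\alpha)\cdot x=u\cdot x+O(x_2^2/x_1)$. If $x_2$ is bounded, \eqref{hankel} with $V=W(\cdot,x_2)$ gives all four formulas.

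Let $x_2\to\infty$. The claimed equivalents are at least $\eps E_Ne^{-\tau x_1-(t^++o(1))x_2}$. Since $b'>t^+$, \eqref{hankel} and Lemma~\ref{profile} allow us to replace $W$ by $W_0$. Put
\[
f(z)=\tau-\frac{z^2}2+t(z)\tan\alpha,\qquad A(z)=\frac{2z}{t(z)-t(-z)}\,\frac{\gamma_2}{m_+}\big(\tau-z^2/2,\,t(z)\big).
\]
Changing $z$ into $-z$ in the second term of \eqref{W0}, we obtain
\begin{equation}\label{two}
I[W_0]=\frac1{4\pi i}\int_{\sigma-i\delta'}^{\sigma+i\delta'}B(z)A(z)e^{-x_1f}\dd z-\frac1{4\pi i}\int_{-\sigma-i\delta'}^{-\sigma+i\delta'}B(-z)A(z)e^{-x_1f}\dd z .
\end{equation}
If $\rho>0$, then $A(0)=-\rho U(\infty)/\lambda$ and $h(x_2)\sim\rho U(\infty)x_2$. If $\rho=0$, then $A(z)\sim U(\infty)z$ and $h(x_2)\to U(\infty)$. So both amplitudes have at most a simple pole, and there is one only if $u=q$. We apply Lemma~\ref{saddle} with large parameter $x_1$. We have
\[
z(\alpha)\sim\lambda x_2/x_1,\qquad w\sim\lambda x_2/\sqrt{x_1},\qquad x_1f^*=\theta(\alpha)\cdot x,\qquad x_1f(0)=u\cdot x,\qquad f''(z(\alpha))\to-1 .
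\]

If $u\ne q$, then \eqref{two} equals
\[
(2\pi x_1)^{-1/2}e^{-\theta(\alpha)\cdot x}\Big(\tfrac12\big(B(z)-B(-z)\big)A(z)\big|_{z(\alpha)}(1+o(1))+O(1/x_1)\Big).
\]
For $N=0$ the bracket is equivalent to $\beta\rho U(\infty)x_2/x_1$. For $u=\theta^{**}$ it tends to $\beta U(\infty)$. These are the first two formulas.

If $u=q\ne\theta^{**}$, the two residues are $-\beta\rho U(\infty)/\lambda$ and $\beta\rho U(\infty)/\lambda$. So \eqref{two} equals
\[
e^{-u\cdot x}\Big(\beta\rho U(\infty)\lambda^{-1}\big(\Phi(w)-\tfrac12\big)+O(x_1^{-1/2})\Big).
\]
The error is negligible because $x_2\to\infty$, and we get the third formula.

If $u=q=\theta^{**}$, both residues equal $\beta U(\infty)$. Since $\Phi(w)+\Phi(-w)=1$, \eqref{two} equals $e^{-u\cdot x}\big(\tfrac12\beta U(\infty)+O(x_1^{-1/2})\big)$. This is the last formula.
\end{proof}

\subsection{Concluding remarks}

Our class of driving processes is invariant under invertible linear maps. So, as in \cite{FK}, the results transfer to every wedge of angle less than $\pi$. For Brownian motion $m_+=1$, $m_-=\sigma_{22}/2$ and $B=2\phi_2/\sigma_{22}$. All constants are then expressed through the usual boundary transforms, for which we refer to \cite{FR,BEFHR}. We have not listed the exponentially smaller terms that come from further poles; in the Brownian case they are given in \cite{FK}.

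Cram\'er's condition cannot be dropped. Take $R=\mathrm{Id}$ and independent coordinates. Let $X^1$ have L\'evy density $y^{-k}e^{-y}$ on $[1,\infty[$ with $k>1$, and a drift so negative that $\E e^{X^1(1)}<1$. Then $\Pi$ is a product measure whose first marginal has a tail of order $x_1^{-k}e^{-x_1}$ \cite{KKM}, so every power $k>1$ occurs. We do not treat a singular matrix $\Sigma$, in which case $\Pi$ need not have a density.

\end{document}
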